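\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ee}{\varepsilon}
\newcommand{\dl}{\delta_L}
\newcommand{\dr}{\delta_R}
\newcommand{\kl}{\kappa_L}
\newcommand{\kr}{\kappa_R}
\newcommand{\kk}{\kappa_{LR}}
\newcommand{\ddd}{\boldsymbol{\delta}}
\newcommand{\bnx}{b_n^x}
\newcommand{\Wb}{W^n(b)}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Blocks of the symplectic blob algebra]
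{Blocks of the symplectic blob algebra,\\ one boundary at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification, due to King, Martin and Parker,
of the blocks of the symplectic blob algebra over the complex field.
Blocks are determined in codimension one in parameter space, and there at
least one of the two blob subalgebras is semisimple. The problem then becomes
a calculation with $2\times2$ matrices. No homomorphisms between cell modules,
Gram determinants or Hecke algebras are needed. The result holds in every rank
and for all complex values of the six parameters.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{symplectic blob algebra} $\bnx$ of Martin, Green and Parker
\cite{MGP} is a finite-dimensional algebra of Temperley--Lieb diagrams that may
be decorated from both sides. It is a quotient of the two-boundary
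Temperley--Lieb algebra, which arises in lattice models with two open
boundaries \cite{dGN}, and hence of an affine Hecke algebra of type $C$.
It depends on six parameters and is generically semisimple. At the remaining
parameter values one would like to know how its cell modules fall into blocks.

King, Martin and Parker answered this question over $\C$ in
\cite[Theorem 10.2 and \S9]{KMP}. They link cell modules by the four families
of homomorphisms constructed in \cite{GMP}. They separate them by restriction
to blob algebras and by a central element of the Hecke algebra, whose
eigenvalues are found by embedding each cell module in the largest one, $\Wb$.
The two bounds are then matched case by case, with the help of globalisation
functors and of the Gram determinant of $\Wb$ from \cite{dGN}.
Later work has classified the calibrated modules \cite{DR} and produced a
graded cellular structure, with conjectural decomposition numbers
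\cite{BDDMP}. We know of no other proof of the block classification.

Our proof has two steps. Suppose first that the left blob subalgebra is
semisimple. The right blob is then a sum of $2\times2$ matrices, and its
defining relations say that their diagonal entries are affine functions of one
central element $Y$. This element generates two corner algebras, so equality of
its eigenvalues \emph{forces} linkage, subject to one sign condition. Thus $Y$
gives both bounds on the blocks. Secondly, blocks are governed by the
denominators of the generic central idempotents, which can be found one
irreducible factor at a time. No irreducible polynomial is singular for both
blob subalgebras, so the first step and its mirror image suffice.

The outcome is a single rule, Theorem~\ref{thm:graph}, valid at every point of
$\C^6$. Theorems~\ref{thm:quotient} and~\ref{thm:main} translate it into the
classification of \cite{KMP}, without the assumption made there that the
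boundary parameters are non-zero. Apart from the construction of the algebra
and its cell modules, the only result about $\bnx$ that we import is its
generic semisimplicity.

Several ingredients have appeared before. The $2\times2$ matrices are those by
which de Gier and Nichols \cite{dGN} let the right blob act on their path basis
of $\Wb$; we derive them inside the algebra. The relation between the parameter
$\kk$ and a central element is in \cite{dGN}, see also \cite{CGS}. Separating
blocks by a central element together with a semisimple blob subalgebra is an
idea of \cite{KMP}. The determination of blocks in codimension one is a general
principle, developed by Thiel \cite{Thiel} and used earlier for Hecke and
Cherednik algebras \cite{Chl,BR}.

We fix notation in \S\ref{sec:notn} and introduce the polynomials that describe
linkage in \S\ref{sec:para}. The matrix calculation occupies \S\ref{sec:blob}.
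The blocks are determined in \S\ref{sec:blocks} and listed explicitly in
\S\ref{sec:explicit}. The appendix proves the form of the codimension one
principle that we use.

\section{Notation and review of the cell modules}\label{sec:notn}

Fix $n\ge1$. Let $R=\C[\delta,\dl,\dr,\kl,\kr,\kk]$ be a polynomial ring, with
fraction field $K$, and let $A$ be the symplectic blob algebra over $R$
\cite[\S6]{MGP}. We write $\bnx=\bnx(\ddd)$ for its specialisation at
$\ddd\in\C^6$, and $A_\OO=\OO\otimes_RA$ for a ring $R\subseteq\OO\subseteq K$.

The algebra $A$ is $R$-free on a finite set of Temperley--Lieb diagrams on $n$
strings, in which lines exposed to the left (right) side may carry left (right)
blobs. It is generated by the left blob $e_0$ on the first string, the
Temperley--Lieb generators $e_1,\dots,e_{n-1}$, and the right blob $f$ on the
last string. Diagrams are multiplied by stacking. An undecorated loop has value
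$\delta$, a loop with one left (right) blob has value $\kl$ ($\kr$), and two
consecutive left (right) blobs merge with a factor $\dl$ ($\dr$). The other
rules involve $\kk$, and apply only to diagrams with no undecorated propagating
line. In particular
\begin{equation}\label{eq:f}
fe_i=e_if\quad(i\le n-2),\qquad f^2=\dr f,\qquad
e_{n-1}fe_{n-1}=\kr e_{n-1}\quad(n\ge2).
\end{equation}
Put $U=e_{n-1}e_{n-3}\cdots$ and $U'=e_{n-2}e_{n-4}\cdots$, the products running
over non-negative indices. Then (see also the presentation in \cite{GMPpres})
\begin{equation}\label{eq:U}
UU'fU=\kk U,\qquad
UU'U=\begin{cases}\kl U&\text{if $n$ is even,}\\
\dl U&\text{if $n$ is odd.}\end{cases}
\end{equation}

Let $\Lambda$ consist of a symbol $b$ and all triples $(m,\ee_1,\ee_2)$ with
\[
\ee_1,\ee_2\in\{\pm1\},\qquad m\in\{n-1,n-3,\dots\},\qquad
m+\tfrac12(\ee_1+\ee_2)>0.
\]
For $\lambda=(m,\ee_1,\ee_2)$ the cell module $W_\lambda$, denoted
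$W^{n,m}_{\ee_1,\ee_2}$ in \cite{KMP}, is $R$-free on the half diagrams with
$n$ nodes and $m+1$ propagating lines. The first of these lines has a left blob
exactly when $\ee_1=-1$, and the last has a right blob exactly when $\ee_2=-1$.
The action is by stacking, the result being zero if the number of undecorated
propagating lines falls. The remaining cell module $W_b=\Wb$ is $R$-free of
rank $2^n$, and comes from the diagrams with no undecorated propagating line.

\begin{thm}[Generic semisimplicity, {\cite[\S8]{MGP}}]\label{thm:generic}
The action on the cell modules gives an isomorphism
$A_K\cong\prod_{\lambda\in\Lambda}\End_K(K\otimes_RW_\lambda)$.
\end{thm}

For $S\subseteq\Lambda$, let $E_S\in A_K$ be the central idempotent that acts as
$1$ on $W_\lambda$ for $\lambda\in S$ and as $0$ on the other cell modules.

Left-right reflection of diagrams, combined with the exchanges
$\dl\leftrightarrow\dr$ and $\kl\leftrightarrow\kr$, is a ring automorphism of
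$A$. We call it the \emph{mirror}. On labels it exchanges $\ee_1$ with $\ee_2$,
and so it fixes $b$.

\section{On parameters and linkage polynomials}\label{sec:para}

Define $\alpha_r\in R$, for all $r\in\Z$, by
\[
\alpha_{-1}=\kl,\qquad\alpha_0=\dl,\qquad
\alpha_{r-1}+\alpha_{r+1}=\delta\alpha_r,
\]
and let $\beta_r$ be the mirror image of $\alpha_r$. For $j\in n-1+2\Z$ define
$y_j^+,y_j^-\in R$ by
\begin{equation}\label{eq:y}
y_j^+-y_j^-=\dr\alpha_j,\qquad y_j^+-y_{j+2}^-=\kr\alpha_{j+1},
\end{equation}
starting from $y_{-1}^+=\kk$ if $n$ is even, and from $y_0^-=-\kk$ if $n$ is odd.
Set
\[
y_b=0,\qquad y_{(m,\ee_1,\ee_2)}=y_{\ee_1m}^{\ee_1\ee_2}.
\]
Whenever $\lambda$ and $\mu$ are triples we write $\lambda=(m,\ee_1,\ee_2)$ and
$\mu=(t,\eta_1,\eta_2)$.

\begin{defn}
The \emph{linkage polynomial} of distinct $\lambda,\mu\in\Lambda$ is
\[
g_{\lambda\mu}=\begin{cases}
y_\lambda-y_\mu&\text{if $b\in\{\lambda,\mu\}$, or $\ee_1=\eta_1$ and $\ee_2=\eta_2$,}\\
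\alpha_{\ee_1(m-t)/2}&\text{if $\ee_1\ne\eta_1$ and $\ee_2=\eta_2$,}\\
\beta_{\ee_2(m-t)/2}&\text{if $\ee_1=\eta_1$ and $\ee_2\ne\eta_2$,}\\
1&\text{if $\ee_1\ne\eta_1$ and $\ee_2\ne\eta_2$.}
\end{cases}
\]
For $\ddd\in\C^6$, the graph $\Gamma(\ddd)$ has vertex set $\Lambda$, with
$\lambda$ and $\mu$ joined when $g_{\lambda\mu}(\ddd)=0$.
\end{defn}

These polynomials have closed forms in the usual parameters. Take
$q\in\C^\times$ with $q^2\ne1$, fix a logarithm of $q$, and put
\[
[a]=\frac{q^a-q^{-a}}{q-q^{-1}},\qquad
c(a)=\frac{q^a+q^{-a}}{(q-q^{-1})^2},\qquad\text{so that}\quad
c(a+a')-c(a-a')=[a][a'].
\]
A \emph{standard point} of $\C^6$ is one given, for some $w_1,w_2,\theta\in\C$, by
\begin{gather*}
\delta=[2],\quad\dl=[w_1],\quad\kl=[w_1+1],\quad\dr=[w_2],\quad\kr=[w_2+1],\\
\kk=\begin{cases}c(w_1+w_2+1)-c(\theta)&\text{if $n$ is even,}\\
c(\theta)-c(w_1-w_2)&\text{if $n$ is odd.}\end{cases}
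\end{gather*}
This is the parameterisation GMP1 of \cite{GMP,KMP}, with the parameter $\theta$
of \cite{dGN}. The other conventions in those papers are obtained by rescaling
generators. At a standard point the recursions are solved by
$\alpha_r=[w_1-r]$, $\beta_r=[w_2-r]$ and $y_j^\pm=c(w_1-j\pm w_2)-c(\theta)$.
Writing $x_\lambda=m-\ee_1w_1-\ee_2w_2$, we get
\begin{equation}\label{eq:closed}
y_\lambda=c(x_\lambda)-c(\theta),\qquad
y_\lambda-y_\mu=\Big[\frac{x_\lambda+x_\mu}2\Big]\Big[\frac{x_\lambda-x_\mu}2\Big].
\end{equation}

\begin{lem}\label{lem:poly}
The following hold in $R$.
\begin{enumerate}
\item[(i)] The $y_j^\pm$ are non-zero and pairwise distinct.
\item[(ii)] The families $(y_\lambda)$ and $(g_{\lambda\mu})$ are compatible with
the mirror.
\item[(iii)] If $\ee_1=\eta_1$ and $\ee_2\ne\eta_2$, then
$y_\lambda-y_\mu=\ee_1\ee_2\,\alpha_{\ee_1(m+t)/2}\,g_{\lambda\mu}$.
In all cases $g_{\lambda\mu}$ divides $y_\lambda-y_\mu$.
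\item[(iv)] Every $\alpha_r$ is coprime to every $\beta_{r'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is visible in the closed form, and the identities in (ii) and (iii) hold
at standard points by \eqref{eq:closed}. Multiplying $\dl,\kl$ by $z$,
$\dr,\kr$ by $z'$ and $\kk$ by $zz'$ multiplies $\alpha_r,\beta_r,y_j^\pm$ by
$z,z',zz'$ respectively, and so preserves these identities. The rescaled
standard points are dense in $\C^6$, so the identities hold in $R$. The
divisibility in (iii) follows, using the mirror.

Finally $\alpha_r=[r+1]\dl-[r]\kl$, where $[r]$ and $[r+1]$ are regarded as
polynomials in $\delta$. They are coprime, by their recursion. A common factor
of $\alpha_r$ and $\beta_{r'}$ can involve only the variable $\delta$, so it
divides both of them.
\end{proof}

\section{Restricting to the blob algebra}\label{sec:blob}

Throughout this section $R\subseteq\OO\subseteq K$ is a ring in which
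\emph{every $\alpha_r$ is a unit}.

\subsection{The blob tower}

Let $B_r$ be the blob algebra over $\OO$, spanned by the diagrams on $r$ strings
with left blobs only. It is generated by $e_0,\dots,e_{r-1}$, and
$\OO=B_0\subset B_1\subset\dots\subset B_n\subset A_\OO$. For
$h\in\{-r,-r+2,\dots,r\}$ its standard module $\Delta_r(h)$ is free on the half
diagrams with $|h|$ propagating lines, the first being blobbed exactly when
$h<0$. Joining two propagating lines gives zero, and so does blobbing one if
$h>0$. Modules and idempotents with an index out of range are taken to be zero.

The next lemma is the semisimple theory of the blob algebra \cite{MS,MW}. Since
we need it over $\OO$, we recall its proof by Wenzl's recursion \cite{Wenzl}.

\begin{lem}\label{lem:blob}
We have $B_r\cong\prod_h\End_\OO\Delta_r(h)$, and
$\Delta_r(h)\cong\Delta_{r-1}(h-1)\oplus\Delta_{r-1}(h+1)$ as a
$B_{r-1}$-module. If $1_h^r$ denotes the identity of the factor of $B_r$ indexed
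by $h$, then
\begin{equation}\label{eq:trace}
e_{r-1}\,1_j^{r-1}1_h^r\,e_{r-1}=\frac{\alpha_j}{\alpha_h}\,1_h^r\,e_{r-1}
\qquad(r\ge2,\ j=h\pm1).
\end{equation}
\end{lem}

\begin{proof}
Work in the $\OO$-linear category of left blob diagrams, with direct sums and
images of idempotents adjoined. Write $\otimes1$ for adding a string on the
right, and $\cl$ for closing the last string to the right. Put $P_0=1\in B_0$,
$P_{-1}=e_0/\dl$ and $P_1=1-P_{-1}$. For $h\ne0$, of sign $\sigma$, we construct
an idempotent $P_h\in B_{|h|}$ that lies under $P_{h-\sigma}\otimes1$, is killed
by all undecorated cups and caps on adjacent strings, and satisfies
$\cl P_h=(\alpha_h/\alpha_{h-\sigma})P_{h-\sigma}$. These conditions hold for
$P_{\pm1}$. Given $P_h$, put
\[
\iota=(P_h\otimes1)\,\cup,\qquad
\rho=\frac{\alpha_{h-\sigma}}{\alpha_h}\,\cap\,(P_h\otimes1),\qquad
P_{h+\sigma}=P_h\otimes1-\iota\rho,
\]
with the cup and cap on the last two strings. Then $\rho\iota=P_{h-\sigma}$.
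Hence $\iota\rho$ is an idempotent isomorphic to $P_{h-\sigma}$, and
$P_{h+\sigma}$ is an idempotent killed by the last cup and cap as well as by the
others. Moreover $\cl(\iota\rho)=(\alpha_{h-\sigma}/\alpha_h)P_h$, and subtracting
this from $\delta P_h$ gives $\cl P_{h+\sigma}=(\alpha_{h+\sigma}/\alpha_h)P_h$.
This completes the construction, and shows that for all $h\in\Z$
\begin{equation}\label{eq:fusion}
P_h\otimes1\cong P_{h-1}\oplus P_{h+1},
\text{ the projection onto $P_{h\pm1}$ having closure }
\frac{\alpha_{h\pm1}}{\alpha_h}P_h.
\end{equation}

If a diagram has an arc on one edge, then on that edge it has an undecorated arc
joining adjacent nodes, or a blobbed arc joining the first two nodes. As $e_0$
acts on $P_h$ by a scalar, both are killed by $P_h$. Thus $\End(P_h)=\OO$ and
$\Hom(P_h,P_{h'})=0$ for $h\ne h'$. Also $P_h$ equals $P_\sigma$ modulo diagrams
with arcs, so $\Hom(P_h,r)\cong\Delta_r(h)$, where $r$ denotes the object with
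$r$ strings. By \eqref{eq:fusion} this object is a direct sum of $P_h$'s, so it is
$\bigoplus_h\Delta_r(h)\otimes_\OO P_h$. This gives the structure of $B_r$, and
\eqref{eq:fusion} then gives the restriction rule. The isotypic projections $1_h^r$
commute with all morphisms. Hence $1_h^re_{r-1}=1_h^{r-2}e_{r-1}$, and the left
side of \eqref{eq:trace} is $\cl(1_j^{r-1}1_h^{r-2})\,e_{r-1}$. Now apply
\eqref{eq:fusion} to each summand $P_h$ of the object $r-2$.
\end{proof}

\subsection{The central element $Y$}

Write $B=B_n$, $B'=B_{n-1}$, $1_h=1_h^n$ and $1'_j=1_j^{n-1}$. From now on $h$
runs over $\{-n,-n+2,\dots,n\}$, and $j$ over the integers between these values.
The elements $p_j^\pm=1'_j1_{j\pm1}$ are non-zero orthogonal idempotents commuting
with $B'$, and
\[
1'_j=p_j^++p_j^-,\qquad 1_h=p_{h-1}^++p_{h+1}^-.
\]
By Lemma~\ref{lem:blob}, $1_hB$ is a matrix algebra and $1_hB'$ is its block
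diagonal subalgebra, with blocks $p_{h-1}^+$ and $p_{h+1}^-$. In particular
\begin{equation}\label{eq:corner}
p_j^\pm Bp_j^\pm=B'p_j^\pm,\qquad p_i^\pm Bp_j^\pm=0\quad(i\ne j).
\end{equation}
Since $f$ commutes with $B'$, we have $f=\sum_j1'_jf1'_j$. We regard each summand
as a $2\times2$ matrix, with diagonal entries $p_j^\pm fp_j^\pm$ and off-diagonal
entries
\[
s_j^\pm=p_j^\pm fp_j^\mp\ \in\ 1_{j\pm1}A_\OO1_{j\mp1}.
\]
All four entries commute with $B'$.

\begin{prop}\label{prop:Y}
There is a central element $Y\in A_\OO$ such that, for all $j$,
\begin{align}
\alpha_j\,p_j^\pm fp_j^\pm&=\pm(y_j^\pm-Y)\,p_j^\pm,\label{eq:diag}\\
\alpha_j^2\,s_j^\pm s_j^\mp&=(y_j^+-Y)(Y-y_j^-)\,p_j^\pm.\label{eq:ss}
\end{align}
\end{prop}

\begin{proof}
The ring $1_hA_\OO1_h$ is a matrix ring over the centraliser $C_h$ of $1_hB$ in
it. The element $1_hf1_h$ commutes with the block diagonal algebra $1_hB'$, so
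\[
1_hf1_h=a\,p_{h-1}^++a'\,p_{h+1}^-\qquad\text{with }a,a'\in C_h.
\]
Suppose that $|h|<n$, and multiply on both sides by $e_{n-1}$. By \eqref{eq:f}
and \eqref{eq:trace},
\[
(\alpha_{h-1}a+\alpha_{h+1}a'-\kr\alpha_h1_h)\,1_he_{n-1}=0.
\]
The first factor lies in the torsion-free $\OO$-module $C_h$. The second is a
non-zero matrix over $\OO$, because $\Delta_n(h)$ contains a half diagram with an
undecorated arc on the last two nodes. So the first factor vanishes. By
\eqref{eq:y} this says that the two expressions
\[
Y_h=y_{h-1}^+1_h-\alpha_{h-1}a,\qquad Y_h=y_{h+1}^-1_h+\alpha_{h+1}a'
\]
agree. For $h=n$ we define $Y_h$ by the first, and for $h=-n$ by the second.
Then $Y=\sum_hY_h$ commutes with $B$ and satisfies \eqref{eq:diag}.

Now take the entries of the relation $f^2=\dr f$. The $(+,-)$ entry, multiplied
by $\alpha_j$, is
\[
(y_j^+-Y)s_j^++s_j^+(Y-y_j^-)=\dr\alpha_js_j^+,
\]
which by \eqref{eq:y} means that $Ys_j^+=s_j^+Y$. In the same way
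$Ys_j^-=s_j^-Y$. So $Y$ commutes with all entries of $f$, and is central.
The diagonal entries of the relation give \eqref{eq:ss}.
\end{proof}

\begin{cor}\label{cor:span}
The $\OO[Y]$-module $A_\OO$ is spanned by products of elements of $B$ and
elements $s_j^\pm$ in which all the signs $\pm$ are the same. In particular
$1_hA_\OO1_h=\OO[Y]1_h$ for $h=\pm n$.
\end{cor}

\begin{proof}
By \eqref{eq:diag}, $A_\OO$ is generated by $B$, $Y$ and the $s_j^\pm$. A change
of sign in a product can be removed: by \eqref{eq:corner} and \eqref{eq:ss},
$s_i^\pm Bs_j^\mp$ is zero for $i\ne j$, and is
$B's_j^\pm s_j^\mp\subseteq\OO[Y]B$ for $i=j$. A product with $k$ factors of sign
$\pm$ shifts the index $h$ by $\pm2k$. Hence $1_hA_\OO1_h=\OO[Y]B1_h$, and
$\Delta_n(\pm n)$ has rank one.
\end{proof}

\subsection{The action on cell modules}

\begin{prop}\label{prop:cell}
Let $\lambda\in\Lambda$ and $W=K\otimes_RW_\lambda$. Then $Y$ acts on $W$ as
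$y_\lambda$. If $\lambda=b$ then $1_hW\ne0$ for all $h$. If
$\lambda=(m,\ee_1,\ee_2)$ then $1_hW\ne0$ exactly when $\ee_1h>m$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:generic}, $W$ is simple and $Y$ acts on it as a scalar $y$.
If $1_{j\pm1}W\ne0$ then $p_j^\pm W\ne0$, by the restriction rule. So
\eqref{eq:ss} shows that
\begin{equation}\label{eq:step}
\text{if }y\notin\{y_j^+,y_j^-\},\text{ then }\quad
1_{j-1}W\ne0\iff1_{j+1}W\ne0.
\end{equation}

Let $\lambda=(m,\ee_1,\ee_2)$ and $j=\ee_1m$. The half diagrams with no right blob
on any arc span a copy of the $B$-module $\Delta_n(j+\ee_1)$. Those among them
with a propagating line at node $n$ span a copy of the $B'$-module
$\Delta_{n-1}(j)$. Let $v$ be one of the latter. Then $v=p_j^{\ee_1}v$, and $fv$
is $0$ or $\dr v$ according as $\ee_2$ is $1$ or $-1$. By \eqref{eq:diag} and
\eqref{eq:y} we get $y=y_j^{\ee_1\ee_2}=y_\lambda$. Then \eqref{eq:step} and
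Lemma~\ref{lem:poly}(i) give $1_hW\ne0$ whenever $\ee_1h>m$. On the other hand
$s_j^{-\ee_1}v=p_j^{-\ee_1}fv=0$, so $s_i^{-\ee_1}Bv=0$ for all $i$ by
\eqref{eq:corner}. As $W=A_Kv$, Corollary~\ref{cor:span} shows that no other $h$
occurs.

Let $\lambda=b$. Put $(j,\sigma)=(-1,1)$ for $n$ even and $(j,\sigma)=(0,-1)$ for
$n$ odd, so that $UU'U=\alpha_jU$ and $\sigma y_j^\sigma=\kk$. Of the diagrams
$U\in B$ and $U'\in B'$, the one on an even number of strings has no propagating
line, and the other has a single, blobbed, propagating line. So
$U\in1_{j+\sigma}B$ and $U'\in1'_jB'$. By \eqref{eq:U} and \eqref{eq:diag},
\[
\kk U=UU'\,p_j^\sigma fp_j^\sigma\,U=\sigma(y_j^\sigma-Y)U=(\kk-\sigma Y)U.
\]
Thus $YU=0$. Having no undecorated propagating line, $U$ kills all the other cell
modules, so $UW\ne0$ by Theorem~\ref{thm:generic}. Hence $y=0$, and all $h$ occur
by \eqref{eq:step} and Lemma~\ref{lem:poly}(i).
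\end{proof}

\section{Blocks of $\bnx$}\label{sec:blocks}

We can now find the irreducible factors of the denominator of $E_S$.

\begin{prop}\label{prop:pole}
Let $\varpi\in R$ be irreducible, let $\OO=R_{(\varpi)}$, and let
$S\subseteq\Lambda$. Then $E_S\in A_\OO$ if and only if $\varpi$ divides no
$g_{\lambda\mu}$ with $\lambda\in S$ and $\mu\notin S$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:poly}(ii) and (iv) we may assume, after applying the mirror if
necessary, that $\varpi$ divides no $\alpha_r$. Then \S\ref{sec:blob} applies to
$\OO$. Let $\Lambda_\pm$ consist of $b$ and the triples with $\ee_1=\pm1$. By the
definition of $g_{\lambda\mu}$ and Lemma~\ref{lem:poly}(iii),
\begin{equation}\label{eq:edge}
\varpi\mid g_{\lambda\mu}\iff\varpi\mid y_\lambda-y_\mu\text{, and $\lambda,\mu$
lie both in $\Lambda_+$ or both in $\Lambda_-$.}
\end{equation}

Suppose that $E_S\in A_\OO$. By Corollary~\ref{cor:span} there are polynomials
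$F_\pm$ over $\OO$ with $E_S1_{\pm n}=F_\pm(Y)1_{\pm n}$. Let $\lambda\in S$ and
$\mu\notin S$ both lie in $\Lambda_\pm$. By Proposition~\ref{prop:cell},
$1_{\pm n}$ kills neither $W_\lambda$ nor $W_\mu$, so $F_\pm(y_\lambda)=1$ and
$F_\pm(y_\mu)=0$. Therefore $y_\lambda-y_\mu$ is a unit of $\OO$, as required by
\eqref{eq:edge}.

Conversely, suppose that $\varpi$ divides no such $g_{\lambda\mu}$. Partition
$\Lambda$ according to the value of $y_\lambda$ modulo $\varpi$, and let $T$ be
one class. It suffices to show that $E_{S\cap T}\in A_\OO$. The polynomials
$\prod_{\lambda\in T}(X-y_\lambda)$ and $\prod_{\mu\notin T}(X-y_\mu)$ are
comaximal in $\OO[X]$, so $E_T\in\OO[Y]$. By \eqref{eq:edge}, each of the sets
$T\cap\Lambda_\pm$ is contained in $S$ or disjoint from it. If $b\in T$ these sets
overlap, so $S\cap T$ is $T$ or empty. If $b\notin T$ they partition $T$, and
\[
E_{T\cap\Lambda_\pm}=E_T\sum_{\pm h>0}1_h\ \in A_\OO,
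\]
since by Proposition~\ref{prop:cell} the two sides agree on every cell module.
\end{proof}

\begin{thm}\label{thm:graph}
Let $n\ge1$ and $\ddd\in\C^6$. Each cell module of $\bnx(\ddd)$ lies in a single
block, and each block contains a cell module. Two cell modules lie in the same
block if and only if their labels lie in the same connected component of
$\Gamma(\ddd)$.
\end{thm}

\begin{proof}
Proposition~\ref{prop:codim} gives the first assertion. It also shows that $S$
labels a union of blocks if and only if $E_S\in A_{R_{(\varpi)}}$ for every
irreducible $\varpi$ vanishing at $\ddd$. By Proposition~\ref{prop:pole}, this
holds exactly when no edge of $\Gamma(\ddd)$ leaves $S$.
\end{proof}

\section{Blocks of $b'_n$ and linkage via $\Wb$}\label{sec:explicit}

It remains to put Theorem~\ref{thm:graph} into the form given in \cite{KMP}. Let
$I\subset A$ be the ideal spanned by the diagrams with no undecorated propagating
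line, and let $b'_n$ be the specialisation of $A/I$. Its cell modules are the
$W_\lambda$ with $\lambda\ne b$. Let $\Gamma'$ be the graph $\Gamma(\ddd)$ with the
vertex $b$ removed.

\begin{cor}\label{cor:quotient}
For every $\ddd\in\C^6$, the blocks of $b'_n$ are given by the connected
components of $\Gamma'$.
\end{cor}

\begin{proof}
For $\lambda\ne b$, the polynomial $y_\lambda-(-1)^n\kk$ does not involve $\kk$.
So neither $\Gamma'$ nor $b'_n$ depends on $\kk$, and we may choose $\kk$ so that
$b$ is an isolated vertex. Then $E_{\{b\}}\in A_\OO$, where $\OO$ is the local ring
of $\ddd$. The non-zero ideal $I$ kills every $W_\lambda$ with $\lambda\ne b$, so
$KI=E_{\{b\}}A_K$. As $I$ is spanned by part of a basis,
$\OO I=KI\cap A_\OO=E_{\{b\}}A_\OO$. Hence $b'_n$ is the product of the other
blocks of $\bnx$.
\end{proof}

For the rest of this section $\ddd$ is a standard point. Write $a\equiv a'$ if
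$q^a=q^{a'}$, and call $w$ \emph{integral} if $[w-r]=0$ for some $r\in\Z$. When
$\log q=i\pi/\ell$ these mean congruence modulo $2\ell$ and $w\in\Z$. When $q$ is
not a root of unity, $\equiv$ is equality on the integers. By \eqref{eq:closed}
the edges of $\Gamma(\ddd)$ are as follows:
\begin{equation}\label{eq:edges}
\begin{array}{ll}
\text{$b$ and $\lambda$:}&x_\lambda\equiv\pm\theta,\\
\text{$\lambda$ and $\mu$ with both signs equal:}&x_\lambda\equiv\pm x_\mu,\\
\text{$\lambda$ and $\mu$ with exactly one sign equal:}&x_\lambda\equiv x_\mu.
\end{array}
\end{equation}
So each set $\Lambda(x)=\{\lambda\ne b\mid x_\lambda\equiv\pm x\}$ is a union of
components of $\Gamma'$. Given $x$, we say that $(m,\ee_1,\ee_2)\in\Lambda$
\emph{occupies} the vertex $(\ee_1,\ee_2,\ee_3)$ of the cube $\{\pm1\}^3$ if
\[
m\equiv\ee_1w_1+\ee_2w_2+\ee_3x.
\]
Each element of $\Lambda(x)$ occupies one vertex, or two adjacent vertices if
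$x\equiv-x$.

\begin{thm}[cf.\ {\cite[\S9]{KMP}}]\label{thm:quotient}
The blocks of $b'_n$ are as follows.
\begin{enumerate}
\item[(i)] Let $i\in\{1,2\}$ and suppose that $w_i$ is not integral. Then
$W_\lambda$ and $W_\mu$ lie in the same block if and only if
$x_\lambda\equiv\pm x_\mu$ and $\ee_i=\eta_i$.
\item[(ii)] For any $w_1,w_2$ and $n$, the blocks contained in $\Lambda(x)$
correspond to the connected components of the set of occupied vertices of the
cube.
\item[(iii)] Let $w_1,w_2\in\Z$ and $\sigma_i=\sgn(w_i+\frac12)$. Suppose either
that $q^{2\ell}=1$ and $n>2\ell>0$, or that $q$ is not a root of unity and
$n\ge2|w_1|+2|w_2|+\frac12(\sigma_1+\sigma_2)$. Then $W_\lambda$ and $W_\mu$ lie in
the same block if and only if $x_\lambda\equiv\pm x_\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) By the mirror we may take $i=1$, so that no $\alpha_r$ vanishes at $\ddd$. By
Lemma~\ref{lem:poly}(iii) the stated condition then describes the edges of
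$\Gamma'$, and it is already an equivalence relation.

(ii) By \eqref{eq:edges}, two elements of $\Lambda(x)$ are joined exactly when
they occupy equal or adjacent vertices.

(iii) Take $x=|x_\lambda|$. We must show that the occupied set is connected. At
every vertex the integer $M=\ee_1w_1+\ee_2w_2+\ee_3x$ has the parity of $n-1$. In
the first case $M$ is congruent modulo $2\ell$ to an integer $m$ with
$2\le m\le2\ell+1$. Then $m\le n-1$ by parity, so all vertices are occupied.

In the second case a vertex is occupied exactly when $M\le n-1$ and
\[
N=\ee_1(w_1+\tfrac12)+\ee_2(w_2+\tfrac12)+\ee_3x>0.
\]
Give the cube the product order with top $(\sigma_1,\sigma_2,1)$. Both $M$ and $N$
are weakly increasing. If $M\le n-1$ at the top, then the occupied set is closed
upwards, and so is connected. Otherwise $|w_1|+|w_2|+x\ge n+1$, whence
$x>|w_1+\frac12|+|w_2+\frac12|$. Then $N>0$ exactly on the face $\ee_3=1$. The
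occupied set is closed downwards in that face, and again is connected.
\end{proof}

Part (ii) includes the small ranks, which are treated in \cite[Theorem 9.9]{KMP}
when $q$ is not a root of unity. We come finally to the main theorem of that
paper.

\begin{thm}[{\cite[Theorem 10.2]{KMP}}]\label{thm:main}
The cell modules in the block of $\bnx$ containing $\Wb$ are $\Wb$ itself and all
the $W^{n,t}_{\eta_1,\eta_2}$ with
\[
t-\eta_1w_1-\eta_2w_2\equiv\pm\theta.
\]
The remaining cell modules fall into blocks exactly as they do for $b'_n$.
\end{thm}

\begin{proof}
By \eqref{eq:edges} the neighbours of $b$ form the set $\Lambda(\theta)$, which is
a union of components of $\Gamma'$. Apply Theorem~\ref{thm:graph} and
Corollary~\ref{cor:quotient}.
\end{proof}

\begin{rem}
In \cite{KMP} the theorem is stated for $\theta=-x_\lambda$, in seven cases that
list the solutions $\mu$ of $x_\mu\equiv\pm x_\lambda$. (This condition is written
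there with absolute values. Exponents should be read modulo the periods of
$a\mapsto q^a$, as they are here.) Cases (v)--(vii) are the condition itself. If
neither $w_1$ nor $w_2$ is integral, Lemma~\ref{lem:poly}(iii) and its mirror image
force $(\eta_1,\eta_2)=\pm(\ee_1,\ee_2)$, which gives (iii) and (iv). If
$\ee_1w_1+\ee_2w_2$ is not integral either, the solutions are
\[
(\eta_1,\eta_2)=(\ee_1,\ee_2),\ t\equiv m\qquad\text{and}\qquad
(\eta_1,\eta_2)=-(\ee_1,\ee_2),\ t\equiv-m.
\]
This is (ii). If moreover $q$ is not a root of unity then only $\mu=\lambda$
remains, which gives (i).

When just one of $w_1\pm w_2$ is integral, \cite[Theorems 9.4, 9.5 and 10.2]{KMP}
mention only the two pairs of signs for which $\ee_1w_1+\ee_2w_2$ is integral.
The statements above also cover the other two pairs. For these the links
$t\equiv m$ persist at a root of unity, in agreement with the homomorphisms
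recalled in \cite[\S8.2]{KMP}.
\end{rem}

\appendix
\section{Reduction to codimension one}

The following is standard; see \cite{Thiel} for a general treatment. It uses only
Theorem~\ref{thm:generic} and the freeness of $A$ and the $W_\lambda$ over $R$. In
particular $\bnx(\ddd)$ need not be quasi-hereditary.

\begin{prop}\label{prop:codim}
Let $\mm\subset R$ be the maximal ideal of $\ddd\in\C^6$. Each cell module of
$\bnx(\ddd)$ lies in a single block, and each block contains a cell module. For
$S\subseteq\Lambda$ the following are equivalent:
\begin{enumerate}
\item[(a)] $S$ labels the cell modules in a union of blocks of $\bnx(\ddd)$;
\item[(b)] $E_S\in A_{R_\mm}$;
\item[(c)] $E_S\in A_{R_{(\varpi)}}$ for every irreducible $\varpi\in\mm$.
\end{enumerate}
\end{prop}

\begin{proof}
To see that (b) and (c) are equivalent, write the coefficients of $E_S$ in lowest
terms. If (b) holds, then $E_S$ specialises to a central idempotent of
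$\bnx(\ddd)$ that acts as $1$ on the cell modules labelled by $S$ and as $0$ on the
others. All the assertions follow once we know that every central idempotent of
$\bnx(\ddd)$ arises in this way.

Let $\hat R$ be the $\mm$-adic completion of $R$, a power series ring. Lift the
given idempotent to an idempotent $E$ of $\hat A=\hat R\otimes_RA$. The direct
summands $E\hat A(1-E)$ and $(1-E)\hat AE$ vanish modulo $\mm$, and hence vanish by
Nakayama's lemma. So $E$ is central. Extending Theorem~\ref{thm:generic} to the
fraction field of $\hat R$, we find that $E=E_S$ for some $S$. Its coefficients
then lie in $K\cap\hat R$, which equals $R_\mm$ by faithful flatness.
\end{proof}

\end{document}
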